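\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\E}{\mathrm{E}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Csum}{C_{\mathrm{sum}}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\eqFunc}{\overset{\mathrm{f}}{=}}
\newcommand{\mcal}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\wtild}{\widetilde}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\allowdisplaybreaks

\title{Rare Feedback Yields the Full Feedback Gain\\ in Large Fading Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine to first order the capacity of the $K$-user Gaussian fading interference channel with intermittent feedback, for large $K$ and fixed SNR. Without feedback the capacity per user is bounded. Suppose that each transmitter sees the output of its own receiver with probability $p$, independently of the others. We prove that the capacity per user is then $(\frac12+o(1))\log K$ for every fixed $p>0$, and even for $p=K^{-o(1)}$. Perfect feedback from all receivers to all transmitters does no better. If instead the links are erased simultaneously, the capacity per user is at most $p\log K+O(1)$. Hence, in contrast to the two-user channel, the feedback probability needed for the full gain vanishes, and the joint distribution of the erasures matters. The scheme aligns the interference at all receivers with a low-rank signal, which a vanishing fraction of the transmitters can learn and neutralize.
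\end{abstract}

\section{Introduction}
Feedback can raise the capacity of the two-user Gaussian interference channel (IC) by an unbounded amount \cite{SuhTse}. Karakus, Wang and Diggavi asked how much of this gain survives when the receivers are passive and the feedback symbols are erased at random. They gave the answer for two users, exactly in the linear deterministic model \cite{KWD13} and within a constant gap in the Gaussian model \cite{KWD15}. Their characterization involves only the marginal ``on'' probabilities of the two links. In the symmetric case, probability $1/2$ always gives the full gain, and in weak interference nothing smaller does.

In this work we ask the same question for a network with many users. We take the standard ergodic fading IC, in which all terminals know the channel. Feedback is usually thought to be of little use here. Ergodic alignment already gives every user half a degree of freedom \cite{Nazer}, it is asymptotically optimal for dense phase-fading networks without feedback \cite{Jafar}, and feedback adds no degrees of freedom \cite{CJ09}. These results leave open a gain that grows with the number of users instead of the SNR. We show that there is such a gain, find its size, and prove that very little feedback is needed to collect it.

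Earlier work on practical feedback includes the rate-limited two-user model of \cite{Vahid}. For $K$ users, channels with equal cross gains are treated in \cite{MTP} under perfect feedback and in \cite{AAW} under rate-limited feedback, and a two-slot alignment scheme for three users appears in \cite{Ntranos}. As in our scheme, the receivers in \cite{MTP,Ntranos} combine an old output with a new one. A transmitter with feedback can act as a relay, so work on fading relay networks is also close to ours. Interference is neutralized by pairing channel states in \cite{JCJ,JWG}, and distributed matched filtering is analyzed in \cite{MB}. Those schemes use at least as many relays as users. With rare feedback, the relays that hear a given slot are far fewer than the users, and their identity is not known in advance.

Our main contribution is that the capacity per user is $(\frac12+o(1))\log K$ at any fixed SNR, whenever the feedback links are independent and are on with probability $K^{-o(1)}$. The result covers Rayleigh fading, Rician fading with any line-of-sight matrix, and every other law that contains an independent Rayleigh component.

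The scheme lets a small set of transmitters forward a few linear combinations of all the symbols. Each combination serves many receivers, because they hold suitable side information, as in index coding \cite{IC}. We create that side information by matching fading states, following \cite{Nazer}. The main new step is a frame with two shared reference slots. At a vanishing cost in rate, it lets us prescribe the effective channels into and out of the forwarding nodes, and make them redundant against erasures. To show that the required fading states are typical, we use a known device from probability: a martingale with bounded Gaussian increments is the difference of two standard Gaussian vectors. See \cite{Song,HST} for recent work on such representations.

The matching outer bound applies the genie argument of \cite{SuhTse} to two groups of users. It remains valid under perfect feedback from every receiver to every transmitter.

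Section~\ref{sec_Model} defines the model and Section~\ref{sec_Result} states the results. The inner bound is proved in Section~\ref{sec_Achieve} and the outer bounds in Section~\ref{sec_Converse}. Four auxiliary facts are proved in the appendices.

\section{Problem Formulation}\label{sec_Model}
There are $K\ge2$ single-antenna users. The vectors of inputs and outputs at time $t$ are related by
\begin{align*}
Y[t]=H[t]X[t]+Z[t],
\end{align*}
where the noise entries are i.i.d. $\CN(0,1)$. The channel matrices are i.i.d. over time and have the form
\begin{align}\label{eq_Fading}
H=H_0+\sigma\,\Xi,\qquad \E|H_{ij}|^2\le1\ \text{ for all } i,j.
\end{align}
Here $\sigma\in(0,1]$, the entries of $\Xi$ are i.i.d. $\CN(0,1)$, and $H_0$ is an arbitrary random matrix independent of $\Xi$. Rayleigh fading is the case $H_0=0$, $\sigma=1$. A deterministic $H_0$ gives Rician fading.

The feedback model is that of \cite{KWD13}. The state vectors $S[t]\in\{0,1\}^K$ are i.i.d. over time. Transmitter $k$ (Tx$k$) observes $\wtild Y_k[t]:=S_k[t]Y_k[t]$ with unit delay, and the past states are known to all terminals. As in \cite{Nazer}, all terminals also know the current channel matrix. Writing $A\eqFunc B$ when $A$ is a function of $B$, we have
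\begin{align*}
X_k[t]\eqFunc\big(W_k,\wtild Y_k^{t-1},S^{t-1},H^t\big).
\end{align*}
The uniform messages $W_k$, the fading, the states and the noise are mutually independent. For block length $n$, the power constraint is $\sum_{t=1}^n\E|X_k[t]|^2\le nP$, and receiver $k$ (Rx$k$) decodes $W_k$ from $(Y_k^n,S^n,H^n)$. Achievability refers to vanishing average error probability. We write $C_\sym$ for the supremum of the achievable common rates and $\Csum$ for the sum capacity.

We call the feedback \emph{$p$-available}, where $0<p\le1$, if $S_1,\dots,S_K$ are independent and at least $pK$ of them have $\Pr\{S_k=1\}\ge p$. The main example is i.i.d. $\mathrm{Ber}(p)$ states.

Throughout, $\log$ has base two, $\|\cdot\|$ is the Euclidean or operator norm, and $\off(M)$ is the matrix $M$ with its diagonal set to zero.

\section{Main Result}\label{sec_Result}
\begin{theorem}[Capacity Scaling]\label{thm_Main}
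Fix $P$ and $\sigma$, and let $K\to\infty$. If the feedback is $p$-available with $\log(1/p)=o(\log K)$, then
\begin{align*}
C_\sym&\ge\tfrac12\log K-O\Big(\sqrt{\log K\cdot\log(2/p)}\Big),\\
C_\sym&\le \Csum/K\le\tfrac12\log K+O(1).
\end{align*}
In particular, $C_\sym=(\frac12+o(1))\log K$. The upper bound also holds if every transmitter sees all past outputs.
\end{theorem}

The theorem follows from two non-asymptotic results.

\begin{theorem}[Inner Bound]\label{thm_Inner}
Let the feedback be $p$-available, and let $B\ge2$ be an integer with
\begin{align}\label{eq_Hyp}
Kp^{B+2}\ge57B^2(\ln K)^2.
\end{align}
Then $C_\sym\ge(\frac12-\frac1B)\log\Gamma$, where
\begin{align*}
\Gamma:=\frac{\sigma^2KP\,p^{3B+5}}{6^6B^5(\ln K)^3}.
\end{align*}
\end{theorem}

\begin{theorem}[Outer Bounds]\label{thm_Outer}
For any distribution of $S$, an achievable rate tuple satisfies, for every set $\mcal K$ of $2m$ users and every user $k$,
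\begin{align}
\frac1{2m}\sum_{j\in\mcal K}R_j&\le\frac12\log\Big[\frac{e^3K}{\sigma^2m}\Big(1+\frac{K^2P}{m}\Big)\Big],\label{eq_Group}\\
R_k&\le\log(1+P)+\E\log\Big(2+\sum_{j=1}^KS_j\Big).\label{eq_Single}
\end{align}
Bound \eqref{eq_Group} also holds if every transmitter sees all past outputs.
\end{theorem}

To obtain Theorem~\ref{thm_Main}, take $B=\lfloor\sqrt{\log K/\log(2/p)}\rfloor$. Then $B\to\infty$ and $p^B=K^{-o(1)}$, so \eqref{eq_Hyp} holds for large $K$. Both $B^{-1}\log K$ and $|\log(K/\Gamma)|$ are $O(\sqrt{\log K\cdot\log(2/p)})$, which gives the lower bound. For the upper bound, take $m=\lfloor K/2\rfloor\ge K/3$ in \eqref{eq_Group} and average over $\mcal K$:
\begin{align*}
\Csum/K\le\tfrac12\log\big[3e^3\sigma^{-2}(1+3KP)\big].
\end{align*}
The same two estimates show that $C_\sym=(\frac12+o(1))\log(KP)$ uniformly over $P\ge1$.

As an example, let all links have the same ``on'' probability $p\in(0,1/2)$. By \eqref{eq_Single} and Theorem~\ref{thm_Main},
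\begin{align*}
&C_\sym\le1+\log(1+P) &&\text{(no feedback)},\\
&C_\sym\le p\log K+O(1) &&(S_1=\dots=S_K),\\
&C_\sym=(\tfrac12+o(1))\log K &&\text{(independent states)}.
\end{align*}
Thus an arbitrarily small feedback probability multiplies the capacity by an unbounded factor, and it achieves the perfect-feedback capacity to first order. The last two lines have identical marginals, so the dependence on marginals alone found in \cite{KWD13,KWD15} does not extend to large fading networks.

The bounds also describe the whole capacity region to first order. Under the assumptions of Theorem~\ref{thm_Main}, the region contains a cube of side $(\frac12-o(1))\log K$. Conversely, fix $\delta>0$ and suppose that $2m$ users have rate at least $(\frac12+\delta)\log K$. Then \eqref{eq_Group} gives $2\delta\log K\le2\log(K/m)+O(1)$, so $m=O(K^{1-\delta})$.

\begin{remark}
We do not obtain a constant gap, and we do not claim that the bound for simultaneous erasures is tight. For i.i.d. $\mathrm{Ber}(p)$ states, \eqref{eq_Single} shows that $p\ge K^{-1/2-o(1)}$ is necessary for the full gain; the range between this and $K^{-o(1)}$ is open. Like ergodic alignment, the scheme needs very long blocks.
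\end{remark}

\section{Achievability Proof}\label{sec_Achieve}
This section proves Theorem~\ref{thm_Inner}. We may assume $\Gamma\ge1$, since otherwise the claim is trivial.

\subsection{High-level Description}
Ignore constants and noise for a moment. Let the users send a vector $X$ in two slots, with channel matrices $D$ and $D'$. Suppose that between these slots a few transmitters, called helpers, learn $GX$, where $G$ has $r$ rows and $r\ll K$. In the second slot they forward $GX$ to the receivers through the matrix $\theta G^*$. If
\begin{align*}
D-D'=\theta\,\off(G^*G),
\end{align*}
then subtracting the first output from the second leaves $\theta\,\mathrm{diag}(G^*G)X$. All interference is gone, although $G^*G$ has rank only $r$. With $\theta$ of order $K^{-1/2}$ and $r=K^{1-o(1)}$, each user has SNR $K^{1-o(1)}$ and spends two slots per symbol.

There are two obstacles. First, $D$ has to be correlated with $G$, whereas in any one slot the Rayleigh components toward the receivers and toward the helpers are independent. Second, every row of $GX$ must be learned, whereas most feedback symbols are erased.

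We remove both by making each helper's effective channel the \emph{difference} of two physical channels, one of them taken from a reference slot. Differences can be correlated with $D$. They can also be made equal for many helpers, so that any one of these helpers can supply a given row. The reference slots are shared by $B$ data vectors, and a frame therefore carries $B$ vectors in $2B+2$ slots.

\subsection{Roles and Channel Coupling}
Set
\begin{align*}
L&:=\big\lceil2p^{-B-1}\ln K\big\rceil, & r&:=\big\lfloor pK/(B^2L)\big\rfloor,\\
\theta&:=\frac1{6\sqrt{LK}}, & a&:=\frac{\sqrt L}{6\sigma\sqrt K}.
\end{align*}
Condition \eqref{eq_Hyp} fails for $K=2$, so $\ln K\ge1$ and $K\ge57B^2$. Using it again together with $\Gamma\ge1$, we get
\begin{align}\label{eq_Param}
\begin{aligned}
&L\le3p^{-B-1}\ln K,\qquad \sigma^2KP\ge BL,\\
&r\ge\max\{18\ln K,\ pK/(2B^2L)\}.
\end{aligned}
\end{align}

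Among the users with $\Pr\{S_k=1\}\ge p$, choose $B$ disjoint pools of $BrL$ users each. This is possible because $B^2rL\le pK$. Transmission has $B$ rounds of equal length. In each round one pool acts as the helpers and sends no data of its own. The remaining users form the active set $\cU$, of size $u$. Each user is active in at least $B-1$ rounds. From now on we describe one round.

Split the helpers into $B$ \emph{teams} $\cR_1,\dots,\cR_B$, and split each team into $r$ \emph{clusters} of $L$ helpers. Let $J$ be the $rL\times r$ matrix with $J_{jm}=L^{-1/2}$ if helper $j$ is in cluster $m$, and $J_{jm}=0$ otherwise. Note that $J^*J=I$.

\begin{fact}\label{fact_Couple}
Let $G\in\mbb C^{r\times u}$ have i.i.d. $\CN(0,1)$ entries. There are random triples $(D,A,F)$ and $(D',A',F')$ of matrices of sizes $u\times u$, $rL\times u$ and $u\times rL$, defined jointly with $G$, with the following properties. Within each triple, all entries are i.i.d. $\CN(0,1)$. Whenever $\|G\|\le5\sqrt K$,
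\begin{align}\label{eq_Diff}
\begin{aligned}
D-D'&=\theta\,\off(G^*G),\\
A-A'&=JG,\qquad F-F'=(JG)^*.
\end{aligned}
\end{align}
\end{fact}

Call $G$ \emph{good} if $\|G\|\le5\sqrt K$ and each column $g_i$ has $\|g_i\|^2\ge r/2$.

\begin{fact}\label{fact_Good}
$G$ is good with probability at least $1-2K^{-2}$.
\end{fact}

Both facts are proved in Appendix~\ref{app_Inner}. Take an independent copy $(G_b,D_b,A_b,F_b,D'_b,A'_b,F'_b)$ for each team $b$.

A frame has \emph{listening slots} $0,1,\dots,B$ followed by \emph{delivery slots} $0',1',\dots,B'$. We assign to slot $\tau$ a $K\times K$ matrix $\Xi_\tau$, whose blocks are given in Table~\ref{tab_Frame}. All entries not specified there are fresh i.i.d. $\CN(0,1)$ variables.

\begin{table}[htbp]
\centering
\caption{Blocks of $\Xi_\tau$, for $b,c\in\{1,\dots,B\}$}
\label{tab_Frame}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
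slot $\tau$ & $\cU\to\cU$ & $\cU\to\cR_b$ & $\cR_b\to\cU$\\ \hline
$0$ & -- & $A'_b$ & --\\
$c$ & $D_c$ & $A_b$ if $b=c$, else $A'_b$ & --\\
$0'$ & -- & -- & $F_b$\\
$c'$ & $D'_c$ & -- & $F'_b$ if $b=c$, else $F_b$
\end{tabular}
\end{table}

No slot uses both triples of the same team, and different teams are independent. Hence every $\Xi_\tau$ has i.i.d. $\CN(0,1)$ entries. Draw a single $H_0$, independent of everything else, and put
\begin{align*}
M_\tau:=H_0+\sigma\,\Xi_\tau.
\end{align*}
Each $M_\tau$ then has exactly the law of $H$.

\subsection{Operation of a Frame}
Fix a realization in which every $G_b$ is good. In this subsection we assume that the channel in slot $\tau$ equals $M_\tau$. Let the data vectors $X^{(1)},\dots,X^{(B)}\in\mbb C^u$ have i.i.d. $\CN(0,P)$ entries, with the $i$th entries held by Tx$i$.

{\flushleft\bf Listening}:\par
The active users send $X^{(c)}$ in slot $c$ and $B^{-1/2}\sum_cX^{(c)}$ in slot $0$. The helpers are silent. A helper \emph{survives} if its feedback link is on in all $B+1$ listening slots. A survivor $j$ in cluster $m$ of team $b$ computes
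\begin{align}
V_j&:=\sum_{c=1}^BY_j[c]-\sqrt B\,Y_j[0]\notag\\
&=\sigma\big((A_b-A'_b)X^{(b)}\big)_j+\wtild Z_j\notag\\
&=\sigma L^{-1/2}\big(G_bX^{(b)}\big)_m+\wtild Z_j,\label{eq_V}
\end{align}
where $\wtild Z_j\sim\CN(0,2B)$. The other data vectors cancel because this helper's channel from $\cU$ is the same in all listening slots other than $b$.

A team is \emph{complete} if each of its clusters has a survivor. This event depends only on the feedback states, and it fails with probability at most
\begin{align}\label{eq_Fail}
r(1-p^{B+1})^L\le K\cdot K^{-2}=K^{-1}.
\end{align}
In a complete team, the first survivor of each cluster is its \emph{leader}. Incomplete teams have no leaders.

{\flushleft\bf Delivery}:\par
Every leader $j$ sends $-aV_j$ in all $B+1$ delivery slots. The other helpers are silent. The active users send $X^{(c)}$ in slot $c'$ and are silent in slot $0'$. By \eqref{eq_V}, \eqref{eq_Param} and $\|G_b\|^2\le25K$, a leader's power is at most
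\begin{align}\label{eq_Power}
a^2\Big(\frac{25\sigma^2KP}{L}+2B\Big)=\frac{25P}{36}+\frac{2BL}{36\sigma^2K}\le\frac{3P}4.
\end{align}

{\flushleft\bf Combining}:\par
For each $b$, the active receivers separately compute the entries of
\begin{align*}
O^{(b)}:=Y_\cU[b']-Y_\cU[0']-Y_\cU[b].
\end{align*}
Each team other than $b$ has the same inputs and the same channel to $\cU$ in slots $b'$ and $0'$, so its contribution cancels. So do all terms in $H_0$. If $x_b$ is the input vector of team $b$, what remains is
\begin{align*}
O^{(b)}=\sigma(D'_b-D_b)X^{(b)}+\sigma(F'_b-F_b)x_b+Z',
\end{align*}
where $Z'$ has i.i.d. $\CN(0,3)$ entries.

Suppose that team $b$ is complete, and collect the noises of its leaders in $\wtild Z\in\mbb C^r$. By \eqref{eq_V},
\begin{align*}
J^*x_b=-aL^{-1/2}\big(\sigma L^{-1/2}G_bX^{(b)}+\wtild Z\big).
\end{align*}
Using \eqref{eq_Diff} and $a\sigma/L=\theta$, we obtain
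\begin{align*}
O^{(b)}=\sigma\theta\big(G_b^*G_b-\off(G_b^*G_b)\big)X^{(b)}+\frac{G_b^*\wtild Z}{6\sqrt K}+Z'.
\end{align*}
Thus Rx$i$ sees $\sigma\theta\|g_{b,i}\|^2X_i^{(b)}$ without interference, where $g_{b,i}$ is the $i$th column of $G_b$. The noise variance is
\begin{align*}
3+\frac{2B\|g_{b,i}\|^2}{36K}\le3+\frac{50B}{36}\le3B.
\end{align*}
Since $\|g_{b,i}\|^2\ge r/2$, \eqref{eq_Param} shows that the SNR is at least
\begin{align}\label{eq_SNR}
\frac{\sigma^2\theta^2r^2P}{12B}=\frac{\sigma^2r^2P}{432BLK}\ge\frac{\sigma^2p^2KP}{1728B^5L^3}\ge\Gamma.
\end{align}

\subsection{Slot Matching and Coding}
We now assemble frames from actual channel uses. Here $K,B,P,\sigma$ are fixed. By Fact~\ref{fact_Good}, some $G_b$ fails to be good with probability at most $2B/K^2<1/K$. We can therefore choose $\rho$ so that the event
\begin{align*}
\mcal G:=\{\text{all }G_b\text{ are good and all }\|M_\tau\|\le\rho\}
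\end{align*}
has probability at least $1-1/K$.

Let $\eta\in(0,1)$. Partition the ball $\{M:\|M\|\le\rho\}$ into finitely many measurable cells of diameter at most $\eta$. A \emph{type} $\kappa=(\kappa_\tau)_\tau$ is a list of $2B+2$ cells. Let
\begin{align*}
\pi(\kappa):=\Pr\{\mcal G,\ M_\tau\in\kappa_\tau\text{ for all }\tau\}.
\end{align*}
For each type with $\pi(\kappa)>0$, fix one realization in this event and call it the \emph{representative} of $\kappa$.

A round consists of $2B+2$ consecutive periods of $n$ channel uses, one period for each $\tau$, with the listening periods first. We open $n_\kappa:=\lfloor(1-\eta)n\pi(\kappa)\rfloor$ frames of type $\kappa$. In period $\tau$, time $t$ serves as slot $\tau$ of the first frame that still lacks this slot and has $H[t]\in\kappa_\tau$. If there is no such frame, everyone is silent. This rule is causal and known to all terminals.

Since $M_\tau$ has the law of $H$, every cell $\mcal Q$ satisfies
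\begin{align*}
\sum_{\kappa:\,\kappa_\tau=\mcal Q}\pi(\kappa)\le\Pr\{H\in\mcal Q\}.
\end{align*}
By the law of large numbers, all frames are filled with probability tending to one as $n\to\infty$. For the analysis, imagine that each period continues until all its slots are filled, and count an overrun as an error. The matrices assigned to different slots are then independent, and each has the law of $H$ conditioned on its cell. They are also independent of the data, the noise and the feedback states. So the frames of one type are i.i.d.

In every frame we run the operations of the preceding subsection. The variables $V_j$ and $O^{(b)}$ are linear in the data and the noise. For each feedback pattern, their coefficients are polynomials of degree at most two in the channel entries. The actual matrices have norm at most $\rho$ and are within $\eta$ of those of the representative. Hence $V_j$ and $O^{(b)}$ differ from their values for the representative by $O(\eta)$ in root mean square, uniformly over types and feedback patterns.

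Let $\mcal E_b$ be the indicator that team $b$ is complete. Given $\mcal E_b=1$, Rx$i$ estimates $X_i^{(b)}$ by dividing $O_i^{(b)}$ by the representative's gain $\sigma\theta\|g_{b,i}\|^2$. By \eqref{eq_SNR}, the mean square error is at most $P/\Gamma+O(\eta)$. The Gaussian bound on entropy and \eqref{eq_Fail} give
\begin{align}\label{eq_MI}
I\big(X_i^{(b)};O_i^{(b)},\mcal E_b\big)\ge\Big(1-\frac1K\Big)\log\Gamma-O(\eta).
\end{align}

For each $i$, $b$ and $\kappa$, Tx$i$ uses an independent random codebook of length $n_\kappa$ with i.i.d. $\CN(0,P)$ symbols. Averaged over the other codebooks, the channel from $X_i^{(b)}$ to $(O_i^{(b)},\mcal E_b)$ is memoryless across the frames of type $\kappa$. By the point-to-point coding theorem, every rate below the mutual information in \eqref{eq_MI} is achievable on it.

Finally, an active user spends expected energy $(2B+1)P$ per frame. By \eqref{eq_Power}, a helper spends at most $(B+1)(3P/4+O(\eta))$. For small $\eta$ both are below $(2B+2)P$, and there are at most $n$ frames. We let a transmitter fall silent if it would exceed its energy budget. By the law of large numbers this happens with vanishing probability. The power constraint thus holds for every choice of codebooks, and some choice has vanishing error probability.

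\subsection{Rate Evaluation}
Each user is active in at least a fraction $1-1/B$ of the rounds. A frame carries $B$ of its symbols in $2B+2$ slots, and $\sum_\kappa\pi(\kappa)\ge1-1/K$. Letting $n\to\infty$ and then $\eta\to0$, we obtain
\begin{align*}
C_\sym&\ge\Big(1-\frac1B\Big)\frac{B}{2B+2}\Big(1-\frac1K\Big)^2\log\Gamma\\
&\ge\frac12\Big(1-\frac2{B+1}-\frac2K\Big)\log\Gamma
\ge\Big(\frac12-\frac1B\Big)\log\Gamma.
\end{align*}
The last step uses $K\ge B(B+1)$. This proves Theorem~\ref{thm_Inner}.

\section{Converse Proof}\label{sec_Converse}
We give $\Omega:=(H^n,S^n)$ to all terminals in advance. We write $H_{\cI\cJ}$ for the submatrix with rows $\cI$ and columns $\cJ$, and a dot stands for all indices. Also, $R(\cI):=\sum_{i\in\cI}R_i$, and $\epsilon_n\to0$ as $n\to\infty$. The following two facts are proved in Appendix~\ref{app_Outer}.

\begin{fact}\label{fact_Det}
For any matrix $M$, any $Q\succeq0$ and any $s>0$,
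\begin{align*}
\log\det(I+MQM^*)\le\log\det(I+sMM^*)+\frac{\tr\,Q}{s}\log e.
\end{align*}
\end{fact}

\begin{fact}\label{fact_Ratio}
Let $|\cI|=|\cJ|=m$ and $T:=H_{\cI^c\cJ}H_{\cI\cJ}^{-1}$. Then
\begin{align*}
\E\log\det(I+TT^*)\le m\log\frac{e^2K}{\sigma^2m}.
\end{align*}
\end{fact}

\subsection{Bound on the Rates of a Group}
Allow $X_k[t]\eqFunc(W_k,Y^{t-1},\Omega)$. Split $\mcal K$ into sets $\cI$ and $\cJ$ of size $m$. By Fano's inequality and the independence of the messages,
\begin{align*}
&n\big(R(\cI)+R(\cJ)-\epsilon_n\big)\\
&\le I\big(W_\cI;Y_\cI^n\mid W_{\mcal K^c},\Omega\big)+I\big(W_\cJ;Y^n\mid W_{\cJ^c},\Omega\big)\\
&\overset{\mathrm{(a)}}{\le}h(Y_\cI^n\mid\Omega)-h(Y_\cI^n\mid W_{\cJ^c},\Omega)\\
&\qquad+h(Y^n\mid W_{\cJ^c},\Omega)-h(Z^n)\\
&=\big[h(Y_\cI^n\mid\Omega)-h(Z_\cI^n)\big]\\
&\qquad+\big[h(Y_{\cI^c}^n\mid Y_\cI^n,W_{\cJ^c},\Omega)-h(Z_{\cI^c}^n)\big].
\end{align*}
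In (a) we use that $X[t]$ is determined by all the messages, $Y^{t-1}$ and $\Omega$.

For the first bracket, let $Q_t:=\E[X[t]X[t]^*\mid H[t]]$, so that $\sum_t\E\,\tr\,Q_t\le nKP$. Apply the Gaussian bound on entropy and then Fact~\ref{fact_Det} with $s=KP/m$. The bracket is at most
\begin{align*}
&\sum_{t=1}^n\E\log\det\big(I+H_{\cI\cdot}[t]\,Q_t\,H_{\cI\cdot}[t]^*\big)\\
&\le n\,\E\log\det\big(I+sH_{\cI\cdot}H_{\cI\cdot}^*\big)+nm\log e\\
&\le nm\log\big[e\,(1+K^2P/m)\big].
\end{align*}
The last step uses Hadamard's and Jensen's inequalities and \eqref{eq_Fading}.

For the second bracket, apply the chain rule in time. At time $t$ the conditioning includes $(W_{\cJ^c},Y^{t-1},\Omega)$, which determines $X_{\cJ^c}[t]$. It also includes $Y_\cI[t]$, and so it determines $H_{\cI\cJ}X_\cJ[t]+Z_\cI[t]$. Multiplying this vector by $T$ and subtracting it and $H_{\cI^c\cJ^c}X_{\cJ^c}[t]$ from $Y_{\cI^c}[t]$ leaves $Z_{\cI^c}[t]-TZ_\cI[t]$. Hence the bracket is at most $n\,\E\log\det(I+TT^*)$. Adding the bound of Fact~\ref{fact_Ratio} to the bound on the first bracket proves \eqref{eq_Group}.

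\subsection{Bound on an Individual Rate}
Return to intermittent feedback. Let $\mcal T_t:=\{k\}\cup\{j:S_j[t]=1\}$ and $U[t]:=Y_{\mcal T_t}[t]$. The past $U^{t-1}$ contains all feedback received so far. Together with $W_{\ne k}$ and $\Omega$, it therefore determines $X_j[t]$ for all $j\ne k$. Put $P_t:=\E[|X_k[t]|^2\mid\Omega]$. Then
\begin{align*}
&n(R_k-\epsilon_n)\le I\big(W_k;U^n\mid W_{\ne k},\Omega\big)\\
&\le\sum_{t=1}^n\E\log\Big(1+P_t\sum_{j\in\mcal T_t}|H_{jk}[t]|^2\Big)\\
&\overset{\mathrm{(a)}}{\le}\sum_{t=1}^n\Big[\E\log(1+P_t)+\E\log\big(1+|\mcal T_t|\big)\Big].
\end{align*}
Step (a) uses $1+xy\le(1+x)(1+y)$, Jensen's inequality, \eqref{eq_Fading} and the independence of $H[t]$ and $S[t]$. The power constraint and $|\mcal T_t|\le1+\sum_jS_j[t]$ now give \eqref{eq_Single}.

\appendices
\section{Proofs of Facts~\ref{fact_Couple} and \ref{fact_Good}}\label{app_Inner}
\subsection{Proof of Fact~\ref{fact_Couple}}
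We reveal the columns $g_1,\dots,g_u$ of $G$ one at a time. At step $i$ we construct the following entries of each triple:
\begin{itemize}
\item the entries $(i,l)$ and $(l,i)$ of the first matrix for $l<i$, and its entry $(i,i)$;
\item column $i$ of the second matrix;
\item row $i$ of the third matrix.
\end{itemize}
Every entry is constructed at exactly one step.

Let $G_{<i}:=[g_1\cdots g_{i-1}]$, and let $\chi_i$ be the indicator of $\|G_{<i}\|\le5\sqrt K$. In the coordinates just listed, define the real-linear map
\begin{align*}
\Lambda_ig:=\Big((\theta\chi_i\,g^*g_l,\ \theta\chi_i\,g_l^*g)_{l<i},\ 0,\ Jg,\ (Jg)^*\Big).
\end{align*}
It depends only on $G_{<i}$. Since $J$ is an isometry,
\begin{align*}
\|\Lambda_ig\|^2&=2\theta^2\chi_i\|G_{<i}^*g\|^2+2\|g\|^2\\
&\le\Big(\frac{50}{36L}+2\Big)\|g\|^2\le4\|g\|^2.
\end{align*}

Identify complex vectors with real vectors of twice the length, so that a standard complex Gaussian vector has real covariance $I/2$. Viewing $\Lambda_i$ as a real matrix, the matrix
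\begin{align*}
\Sigma_i:=\big(I-\tfrac14\Lambda_i\Lambda_i^T\big)^{1/2}
\end{align*}
is well defined by the bound above. With a fresh standard complex Gaussian vector $\xi_i$, set the new entries of the first and second triples to
\begin{align*}
\Sigma_i\xi_i+\tfrac12\Lambda_ig_i\qquad\text{and}\qquad\Sigma_i\xi_i-\tfrac12\Lambda_ig_i.
\end{align*}
Given $(g_l,\xi_l)_{l<i}$, each of these vectors is Gaussian with mean zero and real covariance $\frac12(\Sigma_i^2+\frac14\Lambda_i\Lambda_i^T)=I/2$. Each is therefore standard and independent of all earlier steps. By induction, the entries within each triple are i.i.d. $\CN(0,1)$.

The two vectors differ by $\Lambda_ig_i$. If $\|G\|\le5\sqrt K$, then every $\chi_i$ equals one, and these differences are exactly \eqref{eq_Diff}.

\subsection{Proof of Fact~\ref{fact_Good}}
A real $r\times u$ matrix with i.i.d. standard Gaussian entries has norm exceeding $\sqrt r+\sqrt u+x$ with probability at most $e^{-x^2/2}$ \cite[Thm.~II.13]{DS}. Apply this with $x=\sqrt K$ to the real and imaginary parts of $\sqrt2\,G$. Since $r,u\le K$, we get $\|G\|\le3\sqrt{2K}\le5\sqrt K$ except with probability $2e^{-K/2}$. This is at most $K^{-2}$, because $K\ge228$.

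Each $\|g_i\|^2$ is a sum of $r$ independent unit exponentials. The Chernoff bound gives
\begin{align*}
\Pr\{\|g_i\|^2<r/2\}\le(\sqrt e/2)^r\le e^{-r/6}\le K^{-3},
\end{align*}
by \eqref{eq_Param}. A union bound over the columns completes the proof.

\section{Proofs of Facts~\ref{fact_Det} and \ref{fact_Ratio}}\label{app_Outer}
\subsection{Proof of Fact~\ref{fact_Det}}
Let $\Phi:=I+Q/s$. Then $Q\preceq s\Phi$ and $\Phi^{-1}\preceq I$, so
\begin{align*}
\det(I+MQM^*)&\le\det(I+sM\Phi M^*)\\
&=\det(\Phi^{-1}+sM^*M)\det\Phi\\
&\le\det(I+sMM^*)\det\Phi.
\end{align*}
Finally, $\ln\det\Phi\le\tr\,Q/s$.

\subsection{Proof of Fact~\ref{fact_Ratio}}
The matrix $H_{\cI\cJ}$ is almost surely invertible, and
\begin{align*}
\det(I+TT^*)=\det(I+T^*T)=\frac{\det(H_{\cdot\cJ}^*H_{\cdot\cJ})}{|\det H_{\cI\cJ}|^2}.
\end{align*}
By Hadamard's and Jensen's inequalities, the expected logarithm of the numerator is at most $m\log K$.

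The denominator is the product of the squared distances from each column of $H_{\cI\cJ}$ to the span of the preceding columns. Condition on $H_0$ and on those preceding columns. The squared distance then has the form $\|\mu+\sigma\xi\|^2$, where $\mu$ is fixed and $\xi\sim\CN(0,I_k)$, with $k=m,m-1,\dots,1$ in turn. A noncentral chi-square variable stochastically dominates the central one. Moreover, $\E\ln\|\xi\|^2=\psi(k)\ge\ln k-1$, where $\psi$ is the digamma function. Therefore
\begin{align*}
\E\ln|\det H_{\cI\cJ}|^2&\ge m\ln\sigma^2+\ln m!-m\\
&\ge m\ln(\sigma^2m/e^2).
\end{align*}
Subtracting the two estimates proves the fact.

\end{document}
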